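\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{notat}{Notation}
\newtheorem*{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
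\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\title[Rigid algebraically trivial automorphisms]{Rigid algebraically trivial automorphisms:\\ fields of definition and a Shioda--Inose structure for the order 23}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the field of definition of every manifold of $\Kn$-type that is made rigid by its algebraically trivial automorphisms. It is $\Q$, except when the group has order $23$ or $46$; then it is a cubic field of discriminant $-23$. The exceptional manifolds have so far been known only through the Torelli theorem. We realize their transcendental lattices on the product of the curve $y^{23}=x^5(1-x)^7$ and an elliptic curve with complex multiplication by $\Q(\sqrt{-23})$, compatibly with Galois conjugation. This yields their periods and matches the fourfolds of order $23$ with the $48$-folds of order $46$. For the fourfolds, it also gives point counts and the local action at the fixed points.
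\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a projective irreducible holomorphic symplectic (IHS) manifold with symplectic form $\sigma_X$. The N\'eron--Severi lattice $\NS(X)$ and the transcendental lattice $\T(X)$ are orthogonal complements in $H^2(X,\Z)$ for the Beauville--Bogomolov--Fujiki form. Following \cite{Mul26}, we say that an automorphism is \emph{algebraically trivial} if it fixes $\NS(X)$ pointwise, and we write $G_X$ for the group of such automorphisms.

Suppose that $X$ is of $\Kn$-type, with $n\geq2$. Then $G_X$ acts faithfully on $\CC\sigma_X$. It is cyclic, of order $m$ say, and $\varphi(m)$ divides $\rank\T(X)$. We call $(X,G_X)$ \emph{rigid} if $m\geq3$ and $\rank\T(X)=\varphi(m)$. Such a pair has no moduli, so it is a single arithmetic object. The lattice-theoretic classification proves that it exists but says little else about it. This leads to the following question.

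\begin{problem}
Find the fields of definition of the rigid pairs, and realize their transcendental lattices on explicit varieties.
\end{problem}

For K3 surfaces, the rigid pairs were studied by Vorontsov and Kond\=o \cite{Vor83,Kon92}. They have equations over $\Q$, and Livn\'e--Sch\"utt--Yui \cite{LSY10} computed their zeta functions by covering them with Fermat surfaces. In higher dimension, algebraically trivial actions are classified by Brandhorst--Cattaneo \cite{BC23} for odd prime orders and by Muller \cite{Mul26} for composite orders.

Two of the orders in these classifications, $23$ and $46$, do not occur on K3 surfaces. The first example is the $\mathrm{K3}^{[2]}$-type fourfold of Boissi\`ere--Camere--Mongardi--Sarti \cite{BCMS16}. Its transcendental lattice has rank $22$, so it is not a moduli space of sheaves on a K3 surface, and no geometric construction of it is known. For these two orders the usual lattice invariants leave three possibilities, because $\Q(\zeta_{23})$ has class number three. Muller finds the order $46$ on manifolds of $\mathrm{K3}^{[24]}$-type and asks how they are related to the fourfold; see \cite[Theorem 1.4 and Section 6.4]{Mul26}.

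Our first result settles the question of fields of definition for $\Kn$-type in all dimensions.

\begin{theo}[see Section \ref{sec:fields}]\label{th:fields}
Let $(X,G_X)$ be a rigid pair of $\Kn$-type, and let $m$ be the order of $G_X$.
\begin{enumerate}
\item If $m\notin\{23,46\}$, then $X$ has a model over $\Q$ for which the Galois action on $\NS(X)$ is trivial.
\item If $m\in\{23,46\}$, then the field of moduli of $X$ is generated by a root of $x^3-x-1$, and $X$ has a model over this field. The three conjugates of $X$ are exactly the members of its polarized deformation class that admit a nonsymplectic automorphism of order $23$.
\end{enumerate}
\end{theo}

So the threefold ambiguity in the classification is a Galois orbit. The proof of (2) rests on an explicit realization of the exceptional Hodge structures. Let $C$ be the smooth projective curve of genus $11$ with affine equation
\[
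y^{23}=x^5(1-x)^7,
\]
and let $\omega_C=y\,dx/(x(1-x))$. Let $A$ be one of the three complex elliptic curves whose endomorphism ring is the maximal order of $\Q(\sqrt{-23})$, with invariant differential $\omega_A$. Let $V_A\subseteq H^2(A\times C,\Q)$ be the smallest Hodge substructure whose complexification contains $\omega_A\wedge\omega_C$. We will see that $V_A$ is a line over $\Q(\zeta_{23})$, and we put
\[
T_A\coloneqq(1-\zeta_{23})^{-5}\bigl(V_A\cap H^2(A\times C,\Z)\bigr),
\]
with the intersection form.

\begin{theo}[see Section \ref{sec:SI}]\label{th:SI}
Let $X$ be a projective IHS manifold, of any deformation type, with $\rank\T(X)=22$. Suppose that an automorphism of order $23$ acts nontrivially on $\sigma_X$.
\begin{enumerate}
\item There is a unique curve $A=A(X)$ as above such that $\T(X)\simeq T_A$ as integral Hodge structures.
\item If $X$ is of a known deformation type, then $\T(X)$ is Hodge isometric to $T_{A(X)}$.
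\item For every $s\in\Aut(\CC)$ we have $A(X^s)\simeq A(X)^s$. In particular, $X$ has no model over an abelian extension of $\Q$.
\end{enumerate}
\end{theo}

For the known deformation types, the condition on the rank is automatic. The theorem is an analog of the correspondence of Shioda--Inose \cite{SI77} between singular K3 surfaces and products of elliptic curves. It matches the three fourfolds of order $23$ with the three $48$-folds of order $46$, in a Galois equivariant way; see Corollary \ref{cor:dual}. It also determines the arithmetic of these manifolds.

\begin{theo}[see Section \ref{sec:zeta}]\label{th:zeta}
Let $X$ be of $\Kn$-type with a nonsymplectic automorphism of order $23$. Put $A=A(X)$ and $k=\Q(j(A))$. There are models $X_0$ of $X$ and $A_0$ of $A$ over $k$ with the following properties.
\begin{enumerate}
\item For every prime $\ell$, the $\Gal(\overline\Q/k)$-modules $\T(X)\otimes\Q_\ell$ and $V_A\otimes\Q_\ell$ are isomorphic.
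\item The periods of a symplectic form defined over $k$ are algebraic multiples of
\[
\Omega_A\cdot\frac{\Gamma(5/23)\,\Gamma(7/23)}{\Gamma(12/23)},
\]
where $\Omega_A$ is a nonzero period of an invariant differential of $A_0$.
\item Suppose $n=2$. The $\ell$-adic cohomology of $X_0$ is unramified outside $23\ell$. Let $\mathfrak q\nmid23$ be a prime of $k(\zeta_{23})$ at which $X_0$ has good reduction, with residue field $\F_q$ and $23$rd power residue character $\psi$. Let $\alpha\in\Q(\sqrt{-23})$ be the Frobenius of $A_0$ at $\mathfrak q$, and put
\[
\beta=-\sum_{x\in\F_q\setminus\{0,1\}}\psi\bigl(x^5(1-x)^7\bigr),\qquad
t_r=q^r+\Tr_{\Q(\zeta_{23})/\Q}(\alpha^r\beta^r).
\]
Then $\#X_0(\F_q)=1+(1+q^2)t_1+\frac12(t_1^2+t_2)+q^4$.
\end{enumerate}
\end{theo}

Finally, the curve $C$ governs the local geometry of the action. The size of the fixed locus follows from the Smith theory of \cite{BNWS13}; our point is that the tangent weights can be read off from the exponents in the equation of $C$.

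\begin{theo}[see Section \ref{sec:fixed}]\label{th:fixed}
Let $X$ be of $\mathrm{K3}^{[2]}$-type, and let $g$ be an automorphism of order $23$ with $g^*\sigma_X=\zeta_{23}\sigma_X$. Then $g$ has exactly two fixed points, with tangent weights $(2,22,7,17)$ and $(9,15,11,13)$.
\end{theo}

Several ideas come from elsewhere. Van Geemen's half twist \cite{vG01} places a Hodge structure of K3 type with imaginary quadratic multiplication in the product of an elliptic curve and an abelian variety. What is special here is that the abelian variety is an explicit Jacobian, and that the construction can be made integral. Descending a variety after rigidifying it by its N\'eron--Severi lattice is in the spirit of Valloni's work on K3 surfaces \cite{Val23}. Differentiating the holomorphic Lefschetz formula is a device used in \cite{MR04}.

\begin{rem}
We do not obtain projective equations for the manifolds of order $23$. The correspondence between $X$ and $A\times C$ is an absolute Hodge class, and we do not prove that it is algebraic.
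\end{rem}

\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects what we need about lattices, Torelli theorems and descent. In Section \ref{sec:SI} we compute the lattices $T_A$ and prove Theorem \ref{th:SI}. Section \ref{sec:fields} studies Galois conjugation on manifolds of $\Kn$-type and proves Theorem \ref{th:fields}. The remaining two theorems are proved in Section \ref{sec:appl}. Appendix \ref{app} contains two facts about cyclotomic fields.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cyclotomic Hodge lattices}
We write $D_L=L^\vee/L$ for the discriminant group of an integral lattice $L$. Let $m\geq3$, $\zeta_m=e^{2\pi i/m}$, $E=\Q(\zeta_m)$ and $\OO=\Z[\zeta_m]$. Let $E^+$ be the maximal real subfield of $E$.

\begin{defin}
A \emph{cyclotomic Hodge lattice of level $m$} is an integral lattice $T$ of rank $\varphi(m)$ with a Hodge structure of weight $2$ such that
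\begin{enumerate}
\item $T^{2,0}$ is an isotropic line, the form is positive definite on the real part of $T^{2,0}\oplus T^{0,2}$, and the real part of $T^{1,1}$ is its orthogonal complement and is negative definite;
\item some Hodge isometry of $T$ acts on $T^{2,0}$ by $\zeta_m$.
\end{enumerate}
\end{defin}

The isometry in (2) has characteristic polynomial $\Phi_m$, so it makes $T$ an invertible $\OO$-module. We define an ideal $\mathfrak d_T\subseteq\OO$ by $T^\vee=\mathfrak d_T^{-1}T$; then $D_T\simeq\OO/\mathfrak d_T$.

The smallest Hodge substructure of $T_\Q$ whose complexification contains $T^{2,0}$ is stable under $E$, so it is all of $T_\Q$. A morphism of Hodge structures with source $T$ is therefore determined by its restriction to $T^{2,0}$. It follows that the $\OO$-module structure is canonical, and that morphisms of Hodge structures between two such lattices are $\OO$-linear. By Kronecker's theorem, the Hodge isometries of $T$ are the elements $\pm\zeta_m^i$.

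\begin{lem}\label{lem:cyclo}
Let $T,T'$ be cyclotomic Hodge lattices of level $m$.
\begin{enumerate}
\item They are isomorphic as integral Hodge structures if and only if they have the same class in $\Cl(E)$.
\item Suppose that the class number of $E$ is odd. If $T,T'$ have the same class and $\mathfrak d_T=\mathfrak d_{T'}$, then they are Hodge isometric.
\end{enumerate}
\end{lem}

\begin{proof}
The line $T^{2,0}$ is the $\zeta_m$-eigenline, the line $T^{0,2}$ is the $\zeta_m^{-1}$-eigenline, and the other eigenlines span $T^{1,1}$. So $\OO$-linear maps are morphisms of Hodge structures, and (1) follows.

For (2), identify both modules with the same fractional ideal. The two forms are $\Tr_{E/\Q}(ax\bar y)$ and $\Tr_{E/\Q}(a'x\bar y)$ for some $a,a'\in E^+$. The dual lattices agree, so $a'/a$ is a unit. The definition prescribes the sign of $a$ and $a'$ at every real place, so $a'/a$ is totally positive. By Lemma \ref{lem:units}, we have $a'/a=u\bar u$ with $u\in\OO^\times$. Multiplication by $u$ is a Hodge isometry $T'\to T$.
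\end{proof}

\subsection{Manifolds of $\Kn$-type}
Let $X$ and $Y$ be of $\Kn$-type with $n\geq2$. We use the following results.

\begin{enumerate}[label={\rm(T\arabic*)},ref={\rm(T\arabic*)}]
\item\label{T1} The group $\Aut(X)$ acts faithfully on $H^2(X,\Z)$; see \cite[Proposition 10]{Bea83} and \cite[Theorem 2.1]{HT13}.
\item\label{T2} There is a primitive embedding of $H^2(X,\Z)$ in an even unimodular lattice $\widetilde H(X)$ of signature $(4,20)$, canonical up to isometry. Its complement is spanned by a vector $v_X$ of square $2n-2$. An isometry $H^2(X,\Z)\to H^2(Y,\Z)$ is a parallel transport operator if and only if it preserves the orientation and extends to $\widetilde H(X)\to\widetilde H(Y)$; see \cite[Corollary 9.5 and Theorem 9.8]{Mar11}.
\item\label{T3} A parallel transport operator that is a Hodge isometry and takes an ample class to an ample class is induced by an isomorphism $Y\to X$; see \cite[Theorem 1.3]{Mar11}.
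\item\label{T4} Let $\mathcal M$ be a connected component of the moduli space of polarized manifolds of $\Kn$-type, with primitive lattice $L$. Let $\mathcal D^+$ be a component of the period domain of $L$. The period map embeds $\mathcal M$ in $\Gamma\backslash\mathcal D^+$, where $\Gamma\leq O^+(L)$ contains all elements of $O^+(L)$ acting trivially on $D_L$; see \cite[Theorem 8.4 and Lemma 9.2]{Mar11}. The image contains every period orthogonal to no nonzero vector of $L$. This follows from the surjectivity of the period map \cite[Theorem 8.1]{Huy99}, since in Picard rank one a class in the positive cone is ample.
\end{enumerate}

We call such a component $\mathcal M$ a \emph{polarized deformation class}. For $X$ projective, we write $N(X)$ for the orthogonal complement of $\T(X)$ in $\widetilde H(X)$. It contains $\NS(X)\oplus\Z v_X$ with finite index.

\subsection{Conjugation and descent}
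For a smooth projective complex variety $X$ and $s\in\Aut(\CC)$, let $X^s$ be the conjugate variety. We write $s_*$ for the induced isomorphisms on N\'eron--Severi groups, on \'etale cohomology, and (semilinearly) on de Rham cohomology. The \emph{field of moduli} of $X$ is the fixed field of the group of those $s$ with $X^s\simeq X$.

If $X$ is IHS, then so is $X^s$. Indeed, its space of $2$-forms is spanned by a symplectic form. Its fundamental group is virtually abelian by the decomposition theorem and has trivial profinite completion, so it is trivial.

\begin{theo}[Andr\'e]\label{th:andre}
Let $X$ be a projective IHS manifold with $b_2(X)>3$, and let $Z$ be a product of curves. Every morphism of Hodge structures $u\colon H^2(X,\Q)\to H^2(Z,\Q)$ is absolute Hodge. That is, for every $s\in\Aut(\CC)$ there is a morphism of Hodge structures $u^s\colon H^2(X^s,\Q)\to H^2(Z^s,\Q)$ with $u^ss_*=s_*u$ on adelic and on de Rham cohomology.
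\end{theo}

This combines \cite[Theorem 1.5.1]{And96a} with \cite[Theorem 0.6.2 and Proposition 2.5.1]{And96b}. Moreover, $X$, $Z$ and $u$ are all defined over some finitely generated subfield of $\CC$; see \cite[Proposition 2.9]{Del82}.

\begin{theo}[Weil; see {\cite[Theorem 1.1]{Mil99}}]\label{th:descent}
Let $k\subseteq\CC$ be a number field, and let $X$ be a quasi-projective complex variety. Let $f_s\colon X^s\to X$, for $s\in\Aut(\CC/k)$, be isomorphisms with $f_{st}=f_s\circ f_t^s$. Suppose that $X$ has a model over a finitely generated extension $k_1$ of $k$ that induces $f_s$ for all $s\in\Aut(\CC/k_1)$. Then $X$ has a model over $k$ that induces all the $f_s$.
\end{theo}

\section{A Shioda--Inose structure for the order 23}\label{sec:SI}

\begin{notat}
In this section, $\zeta=\zeta_{23}$, $E=\Q(\zeta)$, $\OO=\Z[\zeta]$ and $\varpi=1-\zeta$. We put $F=\Q(\sqrt{-23})\subseteq E$, with maximal order $\OO_F$, and note that $\sqrt{-23}\,\OO=\varpi^{11}\OO$. We write $Q\subseteq(\Z/23)^\times$ for the set of squares and $\chi$ for the Legendre symbol.
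\end{notat}

\subsection{The curve $C$}
The map $x\colon C\to\mathbb P^1$ is a cyclic cover, branched over $0,1,\infty$ with exponents $5,7,11$. Let $\tau(x,y)=(x,\zeta y)$. Letting $\zeta$ act by $\tau^*$ makes $\mathfrak c\coloneqq H^1(C,\Z)$ an invertible $\OO$-module. Let $H^1(C)_a\subseteq H^1(C,\CC)$ be the $\zeta^a$-eigenline.

\begin{lem}\label{lem:curve}
The line $H^1(C)_1$ is spanned by the holomorphic form $\omega_C$. For every $a\in Q\setminus\{1\}$, the line $H^1(C)_a$ has type $(0,1)$.
\end{lem}

\begin{proof}
Let $[b]\in\{1,\dots,22\}$ denote the residue of $b$ modulo $23$. A holomorphic form in $H^1(C)_a$ is a polynomial in $x$ times
\[
x^{[5a]/23-1}(1-x)^{[7a]/23-1}dx,
\]
by regularity over the affine line. Such a form can be nonzero and regular over $\infty$ exactly when $[5a]+[7a]<23$, that is, when $[5a]+[7a]+[11a]=23$. The lemma now follows from Table \ref{tab}.
\end{proof}

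\begin{table}[ht]
\caption{Multiples of the triple $(5,7,11)$ by the squares modulo $23$}\label{tab}
\begin{tabular}{c|ccccccccccc}
$a$&1&2&3&4&6&8&9&12&13&16&18\\\hline
$[5a]$&5&10&15&20&7&17&22&14&19&11&21\\
$[7a]$&7&14&21&5&19&10&17&15&22&20&11\\
$[11a]$&11&22&10&21&20&19&7&17&5&15&14\\\hline
sum&23&46&46&46&46&46&46&46&46&46&46
\end{tabular}
\end{table}

\subsection{The lattices $T_A$}
Let $A$ be an elliptic curve with endomorphism ring $\OO_F$, where $\gamma\in\OO_F$ is the endomorphism multiplying $\omega_A$ by $\gamma$. Then $\mathfrak a\coloneqq H^1(A,\Z)$ is an invertible $\OO_F$-module. By the theory of complex multiplication, $A\mapsto[\mathfrak a]$ is a bijection from the isomorphism classes of such curves onto $\Cl(F)\simeq\Z/3$. The three curves are conjugate under $\Aut(\CC)$. Their $j$-invariants generate the three cubic subfields of the Hilbert class field of $F$, which is the splitting field of $x^3-x-1$.

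\begin{propo}\label{prop:TA}
The space $V_A$ is the subspace of $H^1(A,\Q)\otimes H^1(C,\Q)$ on which the two actions of $F$ agree. The lattice $T_A$ is an even cyclotomic Hodge lattice of level $23$, with $\mathfrak d_{T_A}=\varpi\OO$ and class $[\mathfrak a\otimes_{\OO_F}\OO]\in\Cl(E)$.
\end{propo}

\begin{proof}
The lattice $H=\mathfrak a\otimes_\Z\mathfrak c$ is a unimodular direct summand of $H^2(A\times C,\Z)$. It is an invertible module over $R=\OO_F\otimes_\Z\OO$. The map $\gamma\otimes x\mapsto(\gamma x,\bar\gamma x)$ identifies
\begin{equation}\label{eq:R}
R\simeq\{(x,y)\in\OO\times\OO\colon x\equiv y\bmod\sqrt{-23}\}.
\end{equation}
Hence $H_\Q=V\oplus V'$, where $V$ and $V'$ are lines over $E$, and $V$ is the part on which the two actions of $F$ agree.

For $a\in Q$, the automorphism $\zeta\mapsto\zeta^a$ fixes $F$. So the $\zeta^a$-eigenline of $V_\CC$ is $H^{1,0}(A)\otimes H^1(C)_a$. By Lemma \ref{lem:curve}, it is spanned by $\omega_A\wedge\omega_C$ if $a=1$, and it has type $(1,1)$ for the other $a\in Q$. Since $-1\notin Q$, the remaining eigenlines are the complex conjugates of these. Thus $V$ has Hodge numbers $(1,20,1)$. The subspace $V_A\subseteq V$ is nonzero and stable under $E$, so $V_A=V$. The Hodge index theorem gives the required signs, because $H$ is orthogonal to the ample class given by the sum of two fibers.

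The adjoint of $\gamma\otimes x\in R$ for the intersection form is $\bar\gamma\otimes\bar x$. This involution fixes both idempotents of $R_\Q$, so $V\perp V'$. Put $L=V\cap H$. As $H$ is unimodular, $L^\vee$ is the projection of $H$ to $V$. By \eqref{eq:R}, this projection is isomorphic to $\mathfrak a\otimes_{\OO_F}\mathfrak c$, and $L=\sqrt{-23}\,L^\vee=\varpi^{11}L^\vee$. Therefore
\[
T_A^\vee=(\varpi^{-5}L)^\vee=\varpi^5L^\vee=\varpi^{-6}L=\varpi^{-1}T_A.
\]
So $T_A$ is integral and $\mathfrak d_{T_A}=\varpi\OO$. It is even, since $x\cdot x=-2\sum_{i=1}^{11}x\cdot\zeta^ix$.

It remains to see that $\mathfrak c$ is free. Complex conjugation on $C$ conjugates $\tau$ to $\tau^{-1}$, so the class $[\mathfrak c]$ is fixed by complex conjugation. It is trivial by Lemma \ref{lem:class}.
\end{proof}

\subsection{Proof of Theorem \ref{th:SI}}
(1) A power $g$ of the given automorphism satisfies $g^*\sigma_X=\zeta\sigma_X$, so $\T(X)$ is a cyclotomic Hodge lattice of level $23$. By Proposition \ref{prop:TA} and Lemma \ref{lem:class}, the three lattices $T_A$ represent the three elements of $\Cl(E)$. We conclude by Lemma \ref{lem:cyclo}(1).

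(2) For the known types we have $b_2(X)\leq24$, so $\T(X)$ is the whole coinvariant lattice of $g^*$. Having odd order, $g^*$ acts trivially on the discriminant group of $H^2(X,\Z)$; see \cite[Lemma 3.1]{Mul26}. Embed $H^2(X,\Z)$ primitively in an even unimodular lattice, and extend $g^*$ by the identity on the complement. The extension is trivial on the orthogonal complement of $\T(X)$, hence on $D_{\T(X)}$. So $\mathfrak d_{\T(X)}$ divides $\varpi\OO$. An even lattice of signature $(2,20)$ is not unimodular, and thus $\mathfrak d_{\T(X)}=\varpi\OO$. Now Lemma \ref{lem:cyclo}(2) applies.

(3) Let $A=A(X)$. Extend an isomorphism $\T(X)\to T_A$ by zero on $\NS(X)$ to a morphism $u\colon H^2(X,\Q)\to H^2(A\times C,\Q)$. We have $C^s=C$, and we claim that
\begin{equation}\label{eq:adelic}
s_*(\T(X)\otimes\widehat\Z)=\T(X^s)\otimes\widehat\Z,\qquad
s_*(T_A\otimes\widehat\Z)=T_{A^s}\otimes\widehat\Z.
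\end{equation}
Let $h$ be ample on $X$, and let $2n=\dim X$. By the Fujiki relation, $\T(X)$ consists of the classes $x$ with $x\cup d\cup h^{2n-2}=0$ for all $d\in\NS(X)$. This gives the first equality.

For the second, let $\gamma$ be the endomorphism $\sum_a\chi(a)\zeta^a=\sqrt{-23}$ of $A$. By Proposition \ref{prop:TA}, the lattice $\varpi^5T_A$ is the kernel of
\[
\gamma^*\otimes1-1\otimes\sum_a\chi(a)(\tau^a)^*
\]
on $H^1(A,\Z)\otimes H^1(C,\Z)$. Suppose that $s(\zeta)=\zeta^b$. Then $\tau^s=\tau^b$, and $\gamma^s$ is the endomorphism $\chi(b)\sqrt{-23}$ of $A^s$. So $s_*$ carries the displayed operator to $\chi(b)$ times the corresponding operator for $A^s$. Since $1-\zeta^b$ and $\varpi$ generate the same ideal, the claim follows.

The morphism $u^s$ of Theorem \ref{th:andre} is rational, and by \eqref{eq:adelic} it maps $\T(X^s)\otimes\widehat\Z$ isomorphically onto $T_{A^s}\otimes\widehat\Z$. Hence it restricts to an isomorphism $\T(X^s)\to T_{A^s}$, which means that $A(X^s)\simeq A^s$. In particular, every field of definition of $X$ contains the nonnormal cubic field $\Q(j(A))$.\qed

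\section{Fields of definition}\label{sec:fields}

\subsection{Conjugating the Mukai lattice}
To apply the Torelli theorem to $X$ and $X^s$, we have to compare their extended lattices.

\begin{lem}\label{lem:component}
Let $X$ be of $\Kn$-type, let $h$ be a primitive ample class, and let $s\in\Aut(\CC)$. Then $X^s$ is of $\Kn$-type, and some parallel transport operator $H^2(X,\Z)\to H^2(X^s,\Z)$ takes $h$ to $s_*h$. Consequently, $(X,h)$ and $(X^s,s_*h)$ lie in the same polarized deformation class.
\end{lem}

\begin{proof}
Hilbert schemes of projective K3 surfaces are dense in every polarized deformation class \cite{MP23}. So $(X,h)$ is joined to some $(S^{[n]},h_0)$ by algebraic families of polarized manifolds over connected bases. The conjugate families join $(X^s,s_*h)$ to $((S^s)^{[n]},s_*h_0)$. We may therefore assume that $X=S^{[n]}$.

Write $h=al+b\delta$, where $l\in\NS(S)$ is primitive and $2\delta$ is the class of the exceptional divisor. The class $s_*l$ is primitive and has the same square as $l$. The monodromy group of a K3 surface is transitive on primitive vectors of a given square, so some parallel transport operator $H^2(S,\Z)\to H^2(S^s,\Z)$ takes $l$ to $s_*l$. Passing to relative Douady spaces gives an operator that also takes $\delta$ to $s_*\delta$. For the last assertion, a parallel transport operator that matches two polarizations is realized by polarized deformations; see \cite[Corollary 7.4]{Mar11}.
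\end{proof}

\begin{lem}\label{lem:N}
Let $X$ be projective of $\Kn$-type. The map $s_*\colon\NS(X)\to\NS(X^s)$ extends to an isometry $N(X)\to N(X^s)$ that sends $v_X$ to $\pm v_{X^s}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:component}, the map $s_*$ preserves the squares of all ample classes, so it is an isometry. The group $N(X)/(\NS(X)\oplus\Z v_X)$ embeds in $\Q v_X/\Z v_X$. It is therefore cyclic, of order $r$ say, and it has a generator of the form $(h+v_X)/r$ with $h\in\NS(X)$. After adding $r$ times a sufficiently ample class, we may take $h$ ample.

By Lemma \ref{lem:component} and \ref{T2}, some isometry $\widetilde H(X)\to\widetilde H(X^s)$ takes $h$ to $s_*h$ and $v_X$ to $\pm v_{X^s}$. Thus $(s_*h\pm v_{X^s})/r\in N(X^s)$, and with this sign $s_*$ extends to an isometric embedding $N(X)\to N(X^s)$. The same argument for $s^{-1}$ gives an embedding in the other direction, so both are bijective.
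\end{proof}

\subsection{Conjugates of rigid pairs}
Let $(X,G_X)$ be a rigid pair of $\Kn$-type, with $G_X$ of order $m$. Put $k=\Q(j(A(X)))$ if $m\in\{23,46\}$, and $k=\Q$ otherwise.

\begin{propo}\label{prop:iso}
For every $s\in\Aut(\CC/k)$ there is an isomorphism $f\colon X^s\to X$ with $f^*=s_*$ on $\NS(X)$.
\end{propo}

\begin{proof}
The pair $(X^s,G_{X^s})$ is rigid of the same order. So $T=\T(X)$ and $T'=\T(X^s)$ are cyclotomic Hodge lattices of level $m$. Let $g\in G_X$ and $g'\in G_{X^s}$ be the generators that multiply the symplectic forms by $\zeta_m$. Let $\phi_N\colon N(X)\to N(X^s)$ be the isometry of Lemma \ref{lem:N}.

\emph{We first describe the discriminant groups.} By \ref{T2}, the action of $g$ extends to $\widetilde H(X)$. It is trivial on $\NS(X)$ and sends $v_X$ to $\pm v_X$. So $g^2$ is trivial on $N(X)$, hence on $D_T\simeq D_{N(X)}$, and $\mathfrak d_T$ divides $1-\zeta_m^2$. This element is a unit unless the order of $\zeta_m^2$ is a power of a prime $p$. In that case there is a unique prime ideal $\mathfrak P$ above $p$, it has norm $p$, and $1-\zeta_m^2$ generates $\mathfrak P$ for $p$ odd and $\mathfrak P^2$ for $p=2$. There are thus three possibilities:
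\begin{enumerate}[(a)]
\item $D_T$ is trivial;
\item $D_T$ has prime order;
\item $D_T\simeq(\Z/2)^2$, and $g$ acts on it by a nontrivial involution.
\end{enumerate}
In all cases $\mathfrak d_T$ is determined by the order of $D_T$. The same holds for $T'$, and $\phi_N$ shows that $\#D_T=\#D_{T'}$. Hence $\mathfrak d_T=\mathfrak d_{T'}$.

\emph{Next we compare $T$ and $T'$.} We have $\varphi(m)\leq22$. If $m\notin\{23,46\}$, the class group of $\Q(\zeta_m)$ is trivial by Lemma \ref{lem:class}. Otherwise it has order three, and $T,T'$ have the same class by Theorem \ref{th:SI}(3), since $s$ fixes $j(A(X))$. In both cases Lemma \ref{lem:cyclo}(2) provides a Hodge isometry $\phi_T\colon T\to T'$. It intertwines $g$ and $g'$.

\emph{Finally we glue.} The maps $\phi_T$ and $\phi_N$ induce two isometries $D_T\to D_{T'}$, which differ by an element $\kappa\in O(D_T)$. In cases (a) and (b) we have $\kappa=\pm1$. In case (c), both $g$ and $g'$ act nontrivially on the discriminant groups, so they negate $v_X$ and $v_{X^s}$. Then $\phi_N$ intertwines them as well, and $\kappa$ commutes with $g$. An involution of $\mathrm{GL}_2(\F_2)$ generates its own centralizer, so $\kappa$ is induced by a power of $g$.

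After composing $\phi_T$ with some $\pm\zeta_m^i$, we may therefore assume that $\kappa=1$. Then $\phi_N\oplus\phi_T$ extends to an isometry $\widetilde H(X)\to\widetilde H(X^s)$ by \cite[Corollary 1.5.2]{Nik79}. Its restriction to $H^2(X,\Z)$ is a Hodge isometry that agrees with $s_*$ on $\NS(X)$. It takes ample classes to ample classes, and so it preserves the orientation. By \ref{T2} and \ref{T3}, it is induced by an isomorphism.
\end{proof}

\begin{propo}\label{prop:three}
Let $\mathcal M$ be a polarized deformation class of $\Kn$-type with a member that admits a nonsymplectic automorphism of order $23$. Then $X\mapsto A(X)$ is a bijection from the set of such members onto the set of the three elliptic curves with endomorphism ring $\OO_F$.
\end{propo}

\begin{proof}
Such a member has Picard rank one, so the primitive lattice $L$ of $\mathcal M$ is its transcendental lattice. By Theorem \ref{th:SI}(2), it is even of signature $(2,20)$ and determinant $23$. The signature modulo $8$ determines the discriminant form, so these properties determine $L$, and $L$ splits off a hyperbolic plane; see \cite[Corollaries 1.13.3 and 1.13.5]{Nik79}. In particular, $O(L)$ exchanges the two components of the period domain.

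We have $O(D_L)=\{\pm1\}$ and $-1\in O^+(L)$. So the group $\Gamma$ of \ref{T4} has the same orbits on $\mathcal D^+$ as $O^+(L)$, and the points of $\Gamma\backslash\mathcal D^+$ are the Hodge isometry classes of polarized Hodge structures of K3 type on $L$. Injectivity now follows from \ref{T4} and Theorem \ref{th:SI}(2).

Conversely, each $T_A$ is isometric to $L$ and has no nonzero integral class of type $(1,1)$. By \ref{T4}, it is the transcendental lattice of some $(X,h)\in\mathcal M$. Multiplication by $\zeta_{23}$ is trivial on $D_{T_A}$, so it extends to $\widetilde H(X)$ by the identity on $N(X)$. By \ref{T1}--\ref{T3}, it comes from an automorphism of order $23$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fields}]
For $s\in\Aut(\CC/k)$, let $I_s$ be the set of isomorphisms in Proposition \ref{prop:iso}. It is a torsor under $G_X$, and $f\circ(f')^s\in I_{st}$ whenever $f\in I_s$ and $f'\in I_t$. The group $G_X$ acts trivially on the line $W=H^{2,0}(X)^{\otimes m}$. So the maps $(f^*)^{-1}s_*$, for $f\in I_s$, define a semilinear action of $\Aut(\CC/k)$ on $W$.

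Choose a finitely generated field $k_1\supseteq k$ over which $X$, $\sigma_X$ and generators of $\NS(X)$ are defined. Then $\Aut(\CC/k_1)$ fixes $\sigma_X^{\otimes m}$. By descent for vector spaces, $W$ contains a nonzero vector fixed by $\Aut(\CC/k)$. After rescaling $\sigma_X$ and enlarging $k_1$, we may assume that this vector is $\sigma_X^{\otimes m}$.

Since $G_X$ acts on $\sigma_X$ through the full group of $m$th roots of unity, each $I_s$ now contains a unique $f_s$ with $f_s^*\sigma_X=s_*\sigma_X$. By uniqueness, the $f_s$ satisfy both hypotheses of Theorem \ref{th:descent}. We obtain a model over $k$, and the Galois action on $\NS(X)$ is trivial by the definition of $I_s$. This proves (1) and the existence of the model in (2).

Let $m\in\{23,46\}$. Theorem \ref{th:SI}(3) shows that the field of moduli contains $k$, so it equals $k$. The three conjugates of $X$ lie in its polarized deformation class by Lemma \ref{lem:component}. By Proposition \ref{prop:three}, there are no other members with a nonsymplectic automorphism of order $23$.
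\end{proof}

\section{Some applications}\label{sec:appl}

We return to the notation of Section \ref{sec:SI}.

\subsection{Strange duality}
Let $\mathcal X$ be the set of isomorphism classes of $\mathrm{K3}^{[2]}$-type manifolds with a nonsymplectic automorphism of order $23$. Let $\mathcal Y$ be the set of those of $\mathrm{K3}^{[24]}$-type with a purely nonsymplectic automorphism of order $46$.

\begin{coro}\label{cor:dual}
Each of $\mathcal X$ and $\mathcal Y$ is a single $\Aut(\CC)$-orbit with three elements. For every $X\in\mathcal X$ there is a unique $Y\in\mathcal Y$ such that $\T(Y)$ is Hodge isometric to $\T(X)$. The resulting bijection is $\Aut(\CC)$-equivariant, and corresponding manifolds are defined over the same cubic field.
\end{coro}

\begin{proof}
Both sets are nonempty by \cite{BCMS16} and \cite{Mul26}, and both are stable under conjugation. Let $h$ be the ample generator of the N\'eron--Severi lattice of a member, and let $T$ be its transcendental lattice. The index $i$ of $\Z h\oplus T$ in the second cohomology divides $\det T=23$.

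For $X\in\mathcal X$, comparing determinants gives $23h^2=2i^2$. So $i=23$ and $h^2=46$, and $h$ has divisibility $2$ because $\det h^\perp=23$. For $Y\in\mathcal Y$, an involution fixes $h$ and negates $T$. So $i$ is a power of $2$, which forces $i=1$; then $h^2=2$ and $h$ again has divisibility $2$. The moduli space with given $n$, given square and divisibility $2$ is connected \cite{Apo14}. The corollary now follows from Theorems \ref{th:fields} and \ref{th:SI}.
\end{proof}

Strange duality identifies the period spaces of these two polarized deformation classes, so the bijection is the one it induces. This answers the question in \cite[Section 6.4]{Mul26} at the level of Hodge structures and fields of definition. The uniqueness of the manifolds mentioned there holds up to Galois conjugation.

\begin{rem}
The fourfold constructed in \cite{BCMS16} has a free transcendental $\OO$-module. By Proposition \ref{prop:TA}, its elliptic curve is $\CC/\OO_F$, which has real $j$-invariant. So this fourfold is defined over the field generated by the real root of $x^3-x-1$. The other two are exchanged by complex conjugation and have no real structure.
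\end{rem}

\subsection{Zeta functions and periods}\label{sec:zeta}

\begin{proof}[Proof of Theorem \ref{th:zeta}]
Start with a model $A_0$ of $A$ over $k$ that has good reduction outside $23$. A conjugate of Gross's curve $A(23)$ is such a model \cite[Section 12]{Gro80}. Let $u\colon\T(X)\to T_A$ be a Hodge isometry, and let $s\in\Aut(\CC/k)$. The map $u^s\colon\T(X^s)\to T_A$ is again an isometry. Indeed, $s_*$ respects cup products, the square of the polarization $h$ is preserved by Lemma \ref{lem:component}, and for $x,y\in\T(X)$ the Fujiki relation gives
\[
\frac{(x,y)}{(h,h)}=(2n-1)\frac{\int_Xxyh^{2n-2}}{\int_Xh^{2n}}.
\]

(1) For $f\in I_s$, the map $u^sf^*u^{-1}$ is a Hodge isometry of $T_A$, so it is a $46$th root of unity. If $G_X$ has order $23$, there is a unique $f_s\in I_s$ for which it is a sign $\varepsilon(s)=\pm1$. If $G_X$ has order $46$, we take the unique $f_s$ for which it is $\varepsilon(s)=1$. By uniqueness, $f_{st}=f_s\circ f_t^s$. The second hypothesis of Theorem \ref{th:descent} holds over any finitely generated extension of $k$ over which $X$ and $u$ are defined. Let $X_0$ be the resulting model.

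The element $s$ acts on the cohomology of $X_0$ by $(f_s^*)^{-1}s_*$, and
\begin{equation}\label{eq:equiv}
u\circ(f_s^*)^{-1}s_*=\varepsilon(s)\,u^ss_*=\varepsilon(s)\,s_*\circ u.
\end{equation}
So $\varepsilon$ compares two continuous representations of $\Gal(\overline\Q/k)$, and it is a character of that group of order at most two. Replacing $A_0$ by its quadratic twist by $\varepsilon$ removes the sign. This proves (1).

(2) Let $\sigma_X$ and $\omega_A$ be defined over $k$, and write $u(\sigma_X)=\lambda\,\omega_A\wedge\omega_C$. By \eqref{eq:equiv} in de Rham cohomology, now with $\varepsilon=1$, we have $\lambda\in k$. So the periods of $\sigma_X$ are algebraic linear combinations of products of a period of $\omega_A$ and a period of $\omega_C$. The former lie in $F\cdot\Omega_A$. The latter lie in $E\cdot B(5/23,7/23)$, where $B$ is Euler's beta function; see Rohrlich's appendix to \cite{Gro78}.

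(3) Let $n=2$. We first show that the character $\varepsilon$ used in (1) is unramified outside $23$. The Galois group acts on the discriminant groups of $\T(X)\otimes\Z_{23}(1)$ and $T_A\otimes\Z_{23}(1)$, which have order $23$. Before twisting, the two actions differ by $\varepsilon$. The first action is trivial, because $D_{\T(X)}\simeq H^2(X,\Z)/(\Z h\oplus\T(X))$ embeds in $\Q h/\Z h$; see the proof of Corollary \ref{cor:dual}. The second is unramified outside $23$, because Gross's curve has good reduction there and $C$ is a quotient of the Fermat curve of degree $23$. Hence the twisted curve $A_0$ still has good reduction outside $23$.

The odd cohomology of $X$ vanishes, and with $\Q_\ell$-coefficients
\[
H^2=\Q_\ell(-1)\oplus(V_A\otimes\Q_\ell),\qquad H^4=\Sym^2H^2,\qquad H^6=H^2(-2).
\]
This gives the statement on ramification. At $\mathfrak q$, the geometric Frobenius acts on $H^1(A_0)$ by $\alpha\in\OO_F$. It acts on $H^1(C)$ by the Jacobi sum $\beta\in\OO$; see \cite{Wei52}. So it acts on $V_A\otimes\Q_\ell$ by $\alpha\beta$, and its $r$th power has trace $t_r$ on $H^2$. The point count follows from the Lefschetz trace formula.
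\end{proof}

\subsection{Fixed points}\label{sec:fixed}

We use the following consequence of the holomorphic Lefschetz formula. We write $e(Z)$ for the topological Euler number of $Z$.

\begin{lem}\label{lem:lefschetz}
Let $g$ be an automorphism of finite order of a compact K\"ahler manifold $X$. Then
\[
\sum_{p,q}(-1)^{p+q}(p-q)\tr(g^*\mid H^{p,q})=\sum_Ze(Z)\sum_j\frac{\lambda_j+1}{\lambda_j-1},
\]
where $Z$ runs over the fixed components and the $\lambda_j$ are the eigenvalues of $dg$ on the normal bundle of $Z$.
\end{lem}

\begin{proof}
Let $x_i$ and $y_j$ be the Chern roots of the tangent and normal bundles of $Z$. By \cite[Section 4]{AS68},
\[
\sum_{p,q}(-1)^{p+q}t^p\tr(g^*\mid H^{p,q})=\sum_Z\int_Z\prod_ix_i\frac{1-te^{-x_i}}{1-e^{-x_i}}\prod_j\frac{1-t\lambda_je^{-y_j}}{1-\lambda_je^{-y_j}}.
\]
At $t=1$, the first product is the top Chern class of $Z$ and the second is $1$. So the derivative at $t=1$ of the term of $Z$ is a rational number plus $e(Z)\sum_j\lambda_j/(\lambda_j-1)$. Differentiate both sides and subtract the complex conjugate identity.
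\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fixed}]
Let $G=\langle g\rangle$. The trace of $g^*$ on $H^2(X,\Q)$ is zero. Hence
\[
P(g,t)\coloneqq\sum_{p+q=2}t^{p-q}\tr(g^*\mid H^{p,q})=\zeta(t^2-1)+\zeta^{-1}(t^{-2}-1).
\]
The corresponding sum is $P(g,t)$ for $H^6$, and it is $\frac12(P(g,t)^2+P(g^2,t^2))$ for $H^4=\Sym^2H^2$. Setting $t=1$ gives $e(X^g)=2$. Differentiating and using Lemma \ref{lem:lefschetz} gives
\begin{equation}\label{eq:trace}
4(\zeta-\zeta^{-1})+2(\zeta^2-\zeta^{-2})=\sum_Ze(Z)\sum_w\frac{\zeta^w+1}{\zeta^w-1},
\end{equation}
where $w$ runs over the normal weights of $Z$.

\emph{The size of the fixed locus.} Every $\Z_{23}[G]$-lattice is a sum of copies of $\Z_{23}$, $\Z_{23}[\zeta]$ and $\Z_{23}[G]$. The sublattice $\Z h\oplus\T(X)$ has index $23$, so $H^2(X,\Z_{23})$ is free of rank one over $\Z_{23}[G]$. The integral cohomology of $X$ is torsion-free, and the index of $\Sym^2H^2$ in $H^4$ is prime to $23$; see \cite[Section 6]{BNWS13}. So $H^2$, $H^4$ and $H^6$ with coefficients in $\F_{23}$ are free $\F_{23}[G]$-modules. The total Betti number of $X^g$ modulo $23$ is at most $\sum_i\dim\widehat H^0(G,H^i(X,\F_{23}))=2$; see \cite{Swa60}. Since $e(X^g)=2$, the fixed locus is a pair of points or a rational curve.

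\emph{The weights.} Define odd functions on $(\Z/23)^\times$ as follows. Put $b_a(i)=[ai]/23-1/2$, and let $d_j$ take the values $\pm1$ at $\pm j$ and vanish elsewhere. We have $b_{-a}=-b_a$. The functions $b_1,\dots,b_{11}$ are linearly independent, because the first generalized Bernoulli number of an odd character is nonzero. A direct summation shows that
\[
2\sum_ib_a(i)\zeta^i=\frac{\zeta^w+1}{\zeta^w-1}\qquad\text{if }aw\equiv1\bmod23.
\]
Comparing the coefficients of $\zeta,\dots,\zeta^{22}$ in \eqref{eq:trace}, we get
\begin{equation}\label{eq:weights}
2d_1+d_2=\sum_Ze(Z)\sum_wb_{1/w}.
\end{equation}
Table \ref{tab} says that $b_5+b_7+b_{11}=\frac12\chi-d_1$. Since $d_2(i)=d_1(12i)$ and $12\in Q$, it follows that
\[
d_1=\tfrac12\chi+b_{12}+b_{16}+b_{18},\qquad d_2=\tfrac12\chi+b_6+b_8+b_9.
\]
The least positive residues of the elements of $Q$ add up to $92$, so $\sum_{a\in Q}b_a=-\frac32\chi$. Eliminating $\chi$, we find
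\[
2d_1+d_2=b_{12}+b_{16}+b_{18}+b_{22}+b_{21}+b_{20}+b_{19}+b_{10}.
\]
In terms of $b_1,\dots,b_{11}$, this function has eight coordinates equal to $\pm1$ and three equal to $0$. If $X^g$ were a rational curve, all coordinates in \eqref{eq:weights} would be even. So $X^g$ consists of two points. Their eight weights are the inverses of the indices above, namely $2,13,9,22,11,15,17,7$.

\emph{The distribution of the weights.} At each fixed point, the symplectic form pairs the weight $w$ with $1-w$. So each point carries two of the pairs $\{w,1-w\}$ with $w\in\{2,7,9,11\}$. Put $c_w=4\sin(\pi w/23)\sin(\pi(w-1)/23)$, so that $(1-\zeta^w)(1-\zeta^{1-w})=e^{\pi i/23}c_w$. If the points carry $w_1,w_2$ and $w_3,w_4$, the holomorphic Lefschetz formula for $\OO_X$ becomes
\[
\frac1{c_{w_1}c_{w_2}}+\frac1{c_{w_3}c_{w_4}}=1+2\cos\frac{2\pi}{23}=2.92\ldots
\]
To three decimals, $(c_2,c_7,c_9,c_{11})=(0.147,\,2.388,\,3.346,\,3.907)$. The left-hand side is less than $2.2$ if $2$ is grouped with $9$ or with $11$. So $2$ is grouped with $7$, and $9$ with $11$.
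\end{proof}

\appendix

\section{Cyclotomic fields}\label{app}

\begin{lem}\label{lem:class}
If $\varphi(m)\leq22$ and $m\notin\{23,46\}$, then $\Q(\zeta_m)$ has class number one. For $E=\Q(\zeta_{23})$ and $F=\Q(\sqrt{-23})$, extension of ideals is an isomorphism $\Cl(F)\to\Cl(E)$ of groups of order three, and complex conjugation acts on them by inversion.
\end{lem}

\begin{proof}
The class numbers of the cyclotomic fields are in \cite[Chapter 11 and Tables]{Was97}, and $F$ has class number three. Extension followed by the norm is the $11$th power map on $\Cl(F)$, so extension is injective, hence bijective. Conjugation inverts the ideal classes of an imaginary quadratic field.
\end{proof}

\begin{lem}\label{lem:units}
Let $E=\Q(\zeta_m)$, with $m\geq3$, have odd class number $r$. Then every totally positive unit of $E^+$ is the norm of a unit of $E$.
\end{lem}

\begin{proof}
Let $\eta$ be such a unit. It is a local norm at the infinite places and at the unramified finite places. At most one finite place ramifies in $E/E^+$, so $\eta$ is a local norm everywhere by the product formula. By Hasse's norm theorem, $\eta=x\bar x$ for some $x\in E$. By Hilbert's Theorem 90 for ideals, $(x)=\mathfrak b/\bar{\mathfrak b}$ for some fractional ideal $\mathfrak b$. Write $\mathfrak b^r=(y)$. Then $u=x^r\bar y/y$ is a unit of norm $\eta^r$, and the unit $u\eta^{-(r-1)/2}$ has norm $\eta$.
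\end{proof}

\end{document}
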